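# Exactly Optimal Adiabatic Control under Simultaneous Amplitude and Offset Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic inversion pulses are usually designed by numerically maximizing a proxy for robustness, such as the superadiabatic $Q$-factor. We solve the underlying design problem exactly for a two-parameter family of regions in the plane of RF amplitude and resonance offset. At every duration, the smallest worst-case infidelity of any pulse is a ratio of two hyperbolic cosines, and a constant-amplitude tangent sweep attains it. The lower bound follows from a sum rule obeyed by all pulses, adiabatic or not. Two such sweeps give exactly optimal robust phase gates. The same optimal error holds for emptying a level coupled to any number of others, under a condition that can be checked without diagonalization.

## Introduction

A control pulse has to work for every system it addresses, and it has to do so with limited time and power. In nuclear magnetic resonance (NMR) the two main obstacles are a spread in radiofrequency (RF) amplitude and a spread in resonance offset. Frequency-swept pulses tolerate both, and many shapes are in use, including the hyperbolic secant, tangent and `tanh/tan` pulses [1–4].

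Vandermause and Ramanathan [5] selected among such shapes by maximizing the superadiabatic factor $Q_s$ of Deschamps *et al.* [6]. Their simulations showed improved fidelity and robustness. The method gives no error guarantee away from the nominal Hamiltonian, may stop at a local optimum, and must be rerun for each pulse length. Other numerical methods optimize directly over an ensemble [7,8], and recent composite pulses compensate both errors at once [9]. Time-optimal controls have been found for low orders of error cancellation [10–12]. For amplitude errors alone, Chebyshev polynomials give optimal sequences of equal pulses [13,14]. To our knowledge, no exact optimum over all pulses is known when both errors are present and neither is small.

Here we obtain such an optimum for every duration. The main step is to follow the propagator along a hyperbola in the plane of the two errors. There it is an entire function with two values that no pulse can alter, and a classical interpolation argument [15] turns these values into a sharp bound.

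The pulse that meets the bound is an old one [2,3]. Its resonant solution is a form of the Allen–Eberly–Hioe model [16–18], and the zero-offset case of our first theorem is the continuous-time counterpart of Refs. [13,14]. Our contribution is exact optimality under both errors, together with its extensions to gates and to many levels. All results are analytical.

## Worst-Case Infidelity

In the frame rotating at the nominal Larmor frequency, with $\hbar=1$, a spin has Hamiltonian

$$
H(t)=\frac12\begin{pmatrix}\delta&\sigma w^*(t)\\ \sigma w(t)&-\delta\end{pmatrix},\qquad 0\le t\le\tau. \tag{1}
$$

Here $w$ is the complex RF envelope, $\sigma$ is an unknown scale factor and $\delta$ is an unknown static offset. We call a measurable $w$ *admissible* if $\tau^{-1}\int_0^\tau|w|^2dt\le\Omega^2$. This includes every pulse of peak amplitude at most $\Omega$, whether swept, composite, counter-diabatic or numerically optimized. If $U$ is the propagator and $a(\sigma,\delta)=\langle0|U|0\rangle$, the inversion infidelity is $|a|^2$.

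Fix a threshold $\sigma_0>0$ and a bandwidth $c\ge0$. We require inversion throughout the region

$$
R=\left\{(\sigma,\delta):\ \delta=cu,\ \ \sigma\ge\sigma_0\sqrt{1+u^2}\ \text{ for some real }u\right\}.
$$

For $c>0$ this is the region $\sigma\ge\sigma_0\sqrt{1+\delta^2/c^2}$, in which a stronger field must cover a wider band. For $c=0$ it is the resonant ray $\sigma\ge\sigma_0$. We call the curve $(\sigma_0\sqrt{1+u^2},cu)$ the *edge* of $R$, and define

$$
B=\sqrt{c^2+\sigma_0^2\Omega^2},\qquad
\epsilon(\tau)=\frac{\cosh(c\tau/2)}{\cosh(B\tau/2)},\qquad
\epsilon'(\tau)=\frac{\sinh(c\tau/2)}{\sinh(B\tau/2)}.
$$

Since $c<B$, we have $\epsilon'<\epsilon<1$.

**Theorem 1.** For every $\tau>0$,

$$
\min_{w\ \mathrm{admissible}}\ \sup_{R}\,|a|^2=\frac{\cosh^2(c\tau/2)}{\cosh^2(B\tau/2)}. \tag{2}
$$

The minimum is attained by

$$
w(t)=\Omega\,[\sin(\pi t/\tau)]^{-iB\tau/\pi}, \tag{3}
$$

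which has constant amplitude $\Omega$ and frequency sweep $\Delta\omega(t)=B\cot(\pi t/\tau)$. Every minimizer has $|w|=\Omega$ almost everywhere.

We prove the lower bound first and show in the next section that Eq. (3) attains it.

### A sum rule for all pulses

The bound rests on two properties. Set $\nu=B\tau/2$.

**1.** For any admissible pulse, the diagonal entries of $U$ on the edge extend to entire functions of $u$, bounded in modulus by $e^{\nu_w|\mathrm{Im}\,u|}$, where

$$
\nu_w=\frac12\int_0^\tau\sqrt{c^2+\sigma_0^2|w|^2}\,dt\le\nu .
$$

Equality holds only if $|w|=\Omega$ almost everywhere. At $u=\pm i$ the entries are $U_{00}=e^{\pm c\tau/2}$ and $U_{11}=e^{\mp c\tau/2}$, whatever the pulse.

Proof: For complex $u$, consider the propagator generated by

$$
K(t;u)=\frac12\begin{pmatrix}cu&\sigma_0(u+i)w^*\\ \sigma_0(u-i)w&-cu\end{pmatrix}=uK_1(t)+K_0(t).
$$

It is entire in $u$ by the Dyson series. For real $u$, $K$ is Eq. (1) on the edge with the RF phase shifted by the constant $\arg(u-i)$. Such a shift leaves the diagonal entries of the propagator unchanged.

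Both $K_0$ and $K_1$ are Hermitian, and $\|K_1\|=\frac12\sqrt{c^2+\sigma_0^2|w|^2}$. The growth bound therefore follows from

$$
\frac{d}{dt}\|\psi\|^2=2\,\mathrm{Im}\,u\,\langle\psi|K_1|\psi\rangle .
$$

Strict concavity of the square root gives $\nu_w\le\nu$ and the case of equality. At $u=\pm i$, $K$ is triangular with constant diagonal, which gives the stated values. ∎

**2.** Let $f$ be entire with $|f(u)|\le Ce^{\nu|\mathrm{Im}\,u|}$. For real $\alpha$, put $u_k=(k\pi+\alpha)/\nu$. Then

$$
\sum_{k\in\mathbb Z}\frac{(-1)^kf(u_k)}{\nu(1+u_k^2)}
=\frac{f(i)}{2\sinh(\nu+i\alpha)}+\frac{f(-i)}{2\sinh(\nu-i\alpha)}. \tag{4}
$$

Proof: Integrate $f(u)/[(1+u^2)\sin(\nu u-\alpha)]$ around the square with center $\alpha/\nu$ and half-side $(m+\frac12)\pi/\nu$, with $m$ a large integer. On this contour $|\sin(\nu u-\alpha)|\ge\frac14e^{\nu|\mathrm{Im}\,u|}$, so the integral is $O(1/m)$. The residues at the $u_k$ and at $\pm i$ must then sum to zero, which is Eq. (4). ∎

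Now take $\alpha=0$. Applying Eq. (4) to $f=\cos\nu u$ shows that the positive weights $p_k=\tanh\nu/[\nu(1+u_k^2)]$ sum to one. Applying it to $f=U_{00}$ gives

$$
\sum_{k\in\mathbb Z}p_k(-1)^k\,a\!\left(\sigma_0\sqrt{1+u_k^2},\,cu_k\right)=\epsilon(\tau). \tag{5}
$$

This sum rule holds for every admissible pulse, and it forces $\sup_R|a|\ge\epsilon$. By the Cauchy–Schwarz inequality, even the infidelity averaged with the weights $p_k$ is at least $\epsilon^2$.

Repeating the argument with $\nu_w$ in place of $\nu$ gives

$$
\sup_R|a|\ge\frac{\cosh(c\tau/2)}{\cosh\nu_w}.
$$

(If $\nu_w=0$ there is no pulse, and the bound is trivial.) The right side exceeds $\epsilon$ unless $|w|=\Omega$ almost everywhere.

## Analytical NMR Inversion Pulses

We solve the tangent sweep in any finite dimension, since the general case is needed later. Monodromy has been used before to compute transition probabilities [19], and a single level crossing a band is the setting of Demkov and Osherov [20]. For this sweep, two traces are enough.

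Let $H_0$ be a constant Hermitian matrix, let $P=|0\rangle\langle0|$, and consider

$$
i\dot\psi=\left[H_0+B\cot(\pi t/\tau)P\right]\psi. \tag{6}
$$

The substitution $\psi=G\tilde\psi$, with

$$
G(t)=\exp\!\left[-i\frac{B\tau}{\pi}P\ln\sin(\pi t/\tau)\right],
$$

replaces the Hamiltonian by the bounded operator $G^{-1}H_0G$. Let $U$ be its propagator on $[0,\tau]$. Write $X$ and $Z$ for the Pauli matrices. For $H_0=(\sigma\Omega X+\delta Z)/2$, the operator $G^{-1}H_0G$ is exactly Eq. (1) with the pulse (3).

**3.** Let $x_j+iy_j$ be the eigenvalues of $H_0+iBP$, counted with algebraic multiplicity. Then

$$
\langle0|U|0\rangle=\sum_je^{-i\tau x_j}\,\frac{\sinh(\tau y_j)}{\sinh(B\tau)}. \tag{7}
$$

Proof: For $s>0$, let $M_s$ be the propagator of Eq. (6) along the segment from $is$ to $\tau+is$ in the complex time plane. The coefficients are analytic and $\tau$-periodic in the upper half plane, so the matrices $M_s$ are all similar. As $s\to\infty$ the cotangent tends uniformly to $-i$. Hence, for every $s$,

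$$
\mathrm{tr}\,M_s=\mathrm{tr}\,e^{-i\tau(H_0-iBP)}.
$$

Continue $G$ to the half strip $0\le\mathrm{Re}\,t\le\tau$, $\mathrm{Im}\,t>0$. There $|\arg\sin(\pi t/\tau)|\le\pi/2$, so $G$ and $G^{-1}$ are bounded. The argument equals $\pi/2$ on the left side and $-\pi/2$ on the right side, which gives $G(is)^{-1}G(\tau+is)=e^{-B\tau P}$.

If $U_s$ is the propagator of $G^{-1}H_0G$ along the same segment, then $M_s=G(\tau+is)U_sG(is)^{-1}$. Thus $\mathrm{tr}\,M_s=\mathrm{tr}(U_se^{-B\tau P})$. As $s\to0$, dominated convergence gives $U_s\to U$. The same argument in the lower half plane reverses the signs, so

$$
\mathrm{tr}\left(Ue^{\pm B\tau P}\right)=\mathrm{tr}\,e^{-i\tau(H_0\pm iBP)}.
$$

The left sides equal $\mathrm{tr}\,U+(e^{\pm B\tau}-1)\langle0|U|0\rangle$. The eigenvalues of $H_0-iBP$ are $x_j-iy_j$. Subtracting the two identities gives Eq. (7). ∎

For one spin the eigenvalues are $(iB\pm\lambda)/2$, where

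$$
\lambda=\lambda_1+i\lambda_2,\qquad \lambda^2=\sigma^2\Omega^2+(\delta+iB)^2 .
$$

Equation (7) becomes

$$
a=\cos\frac{\tau\lambda_1}{2}\,\frac{\cosh(\tau\lambda_2/2)}{\cosh(B\tau/2)}
-i\sin\frac{\tau\lambda_1}{2}\,\frac{\sinh(\tau\lambda_2/2)}{\sinh(B\tau/2)}. \tag{8}
$$

**4.** For the pulse (3), at every point of $R$ the amplitude $a$ lies in the filled ellipse with real semi-axis $\epsilon$ and imaginary semi-axis $\epsilon'$. On the edge,

$$
a=\epsilon\cos\nu u-i\epsilon'\sin\nu u. \tag{9}
$$

Proof: Eliminating $\lambda_1$ from the real and imaginary parts of $\lambda^2$ gives, for $\lambda_2\ne0$,

$$
\sigma^2\Omega^2=(B^2-\lambda_2^2)(1+\delta^2/\lambda_2^2).
$$

If $|\lambda_2|>c$ and $\delta=cu$, the right side is smaller than $(B^2-c^2)(1+u^2)=\sigma_0^2\Omega^2(1+u^2)$. Hence $|\lambda_2|\le c$ on $R$, and the first claim follows from Eq. (8). On the edge, substitution gives $\lambda^2=(Bu+ic)^2$, which yields Eq. (9). ∎

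Thus $\sup_R|a|=\epsilon$ for the tangent sweep, and Theorem 1 is proved.

The optimal $B$ does not depend on $\tau$, so one sweep shape is optimal at all pulse lengths. That shape is the limit $\xi\to\infty$, $\kappa\to\pi/2$, $A/\tan\kappa\to B$ of the `tanh/tan` family, in the notation of Ref. [5]. Every member with a finite amplitude ramp, including the $Q_s$-optimized pulses, has a strictly larger worst-case infidelity on every region $R$.

As an example, take the values $\Omega=80$ krad/s and $\tau=120\ \mu$s of Ref. [5], with $\sigma_0=1$. Equation (2) evaluates to $2.7\times10^{-4}$ for $c=0$ and to $2.7\times10^{-3}$ for $c=40$ krad/s. Each figure is a guarantee over the whole region and also a limit that no search can improve.

## Robust Phase Gates

Two inversions with different RF phases produce a rotation about $z$. This idea underlies BIR-4 pulses and composite phase gates [21,22]. We show that with tangent sweeps it is exactly optimal.

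The target is $V=e^{-i\theta Z/2}$ in the fixed frame of Eq. (1), and the gate fidelity is $F=|\mathrm{tr}(V^\dagger U)|/2$. The case $\theta=0$ is the protection of an idle qubit for a time $\tau$. Define

$$
\eta(\theta)=2\left[\epsilon(\tau/2)^2\sin^2\frac\theta4+\epsilon'(\tau/2)^2\cos^2\frac\theta4\right].
$$

**Theorem 2.** For $|\theta|\le\pi$ and every $\tau>0$,

$$
\min_{w\ \mathrm{admissible}}\ \sup_R\,(1-F)=\min\{1,\eta(\theta)\}.
$$

The minimum is attained by two sweeps of the form (3), each of length $\tau/2$, with the second shifted in phase by $\varphi=\pi+\theta/2$.

Proof: Put $h=1-\frac12\mathrm{tr}(V^\dagger U)$. For real parameters $h$ is real and nonnegative, and $F=|1-h|$.

Let $(a,b)$ be the first column of the propagator of one sweep. For the pair, $U_{00}=a^2-|b|^2e^{-i\varphi}$. Using $|b|^2=1-|a|^2$, its value of $h$ is

$$
h_*=|a|^2-\mathrm{Re}\,(e^{i\theta/2}a^2)=2\left[\mathrm{Im}\,(e^{i\theta/4}a)\right]^2 .
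$$

Property 4, applied at length $\tau/2$, gives $h_*\le\eta(\theta)$ on $R$. This proves the upper bound. On the edge, Eq. (9) gives

$$
h_*(u)=\eta(\theta)\cos^2\frac{\nu u-\alpha}{2}
$$

for some real $\alpha$. With this $\alpha$, $h_*(u_k)$ equals $\eta(\theta)$ for even $k$ and vanishes for odd $k$.

Now take any admissible pulse. By Property 1, $h$ and $h_*$ both satisfy the hypothesis of Property 2, and they agree at $u=\pm i$. Their sums in Eq. (4) are therefore equal. Dropping the odd terms, which are nonpositive, gives

$$
\sum_{k\ \mathrm{even}}\frac{h(u_k)}{1+u_k^2}\ \ge\ \eta(\theta)\sum_{k\ \mathrm{even}}\frac1{1+u_k^2}.
$$

Hence $\sup h\ge\eta(\theta)$ on the edge. This holds for every real $\theta$.

If $\sup_R(1-F)=1$ there is nothing more to prove. Otherwise $\mathrm{tr}(V^\dagger U)$ has no zero on the connected edge, and so has a fixed sign there. If the sign is positive, then $1-F=h$ and we are done. If it is negative, replace $\theta$ by $\theta+2\pi$, which replaces $V$ by $-V$. The resulting bound is $\eta(\theta+2\pi)$, which is at least $\eta(\theta)$ because $|\theta|\le\pi$ and $\epsilon'<\epsilon$. ∎

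## Robustness over Finite Ranges

The region $R$ is unbounded, and the sweep (3) diverges at its endpoints. We now bound the effect of each idealization.

**Finite range of errors.** Suppose an admissible pulse has infidelity at most $p$ only on the part $|u|\le u_1$ of the edge. By Property 1, $e^{i\nu u}U_{00}(u)$ is analytic and bounded by one in the upper half plane, and it equals $e^{-(B-c)\tau/2}$ at $u=i$. The Poisson inequality for its log-modulus gives

$$
(B-c)\,\tau\ \ge\ \frac2\pi\arctan(u_1)\,\ln\frac1p. \tag{10}
$$

Since $\epsilon\le2e^{-(B-c)\tau/2}$, the tangent sweep reaches infidelity $p$ on all of $R$ once $(B-c)\tau\ge\ln(4/p)$.

Restricting $R$ to $\sigma\le\sigma_1$ corresponds to $\arctan u_1=\arccos(\sigma_0/\sigma_1)$. For $\sigma_1=3\sigma_0$, no pulse can therefore be more than 22% shorter than the tangent sweep as $p\to0$.

**A fixed band.** Suppose inversion is required for $|\delta|\le\Delta$ and $\sigma\Omega\ge W$. This set lies in the region with $c=\Delta$ and $\sigma_0\Omega=W/\sqrt2$. Using $B\le\Delta+W/\sqrt2$, a sufficient duration is

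$$
\tau=\left(\frac{\sqrt2}{W}+\frac{4\Delta}{W^2}\right)\ln\frac4p .
$$

Conversely, apply Eq. (10) with $\sigma_0\Omega=W$. Taking $c=0$ and $u_1\to\infty$ gives $\tau\ge W^{-1}\ln(1/p)$. Taking $u_1=\Delta/c$ and $c\to\infty$ gives $\tau\ge(4\Delta/\pi W^2)\ln(1/p)$, the energy bound known from inverse scattering [23]. For these sets we do not have the exact optimum, but the tangent sweep is within a factor $\pi+\sqrt2$ of it as $p\to0$.

**Finite sweep.** Switch off the RF whenever $|\Delta\omega|>A$. This affects two intervals of length $t_0=(\tau/\pi)\arctan(B/A)$, in which the Hamiltonian changes by $\sigma\Omega/2$ in norm. The propagator therefore changes by at most $\sigma\Omega t_0\le\sigma\Omega B\tau/(\pi A)$. On any bounded part of $R$, finite sweeps approach the stated guarantees as $A$ grows.

## Multiple Qubits

The search of Ref. [5] must diagonalize the Hamiltonian at every time step. When the sweep shifts only the initial level relative to the rest, as in Eq. (6), no diagonalization is needed.

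Subtract a constant from $H_0$ so that $\langle0|H_0|0\rangle=0$, and write

$$
H_0=\begin{pmatrix}0&g^\dagger\\ g&D\end{pmatrix},\qquad
\Omega_{\rm eff}=2\|g\|,\qquad
\delta_{\rm eff}=\frac{\|Dg\|}{\|g\|}.
$$

These are the total coupling and the root-mean-square offset of the coupled levels. They take only two matrix-vector products to compute. For one spin they reduce to $\sigma\Omega$ and $|\delta|$.

**Theorem 3.** In any finite dimension, if $(\Omega_{\rm eff}/\Omega,\delta_{\rm eff})\in R$, then the sweep (6) leaves a population of at most $\epsilon(\tau)^2$ in $|0\rangle$. No admissible modulation $g\to(w/\Omega)g$ gives a smaller worst case over this class of Hamiltonians.

Proof: The $y_j$ in Eq. (7) are nonnegative because $BP\ge0$, and they sum to $B$. The Appendix shows that none exceeds $(B+c)/2$. The list $(y_j)$ is therefore majorized by $(\frac{B+c}2,\frac{B-c}2,0,\dots,0)$. Since $\sinh$ is convex on $[0,\infty)$,

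$$
|\langle0|U|0\rangle|\le\frac{\sinh[\tau(B+c)/2]+\sinh[\tau(B-c)/2]}{\sinh(B\tau)}=\epsilon(\tau).
$$

The class contains every single spin with parameters in $R$, so Theorem 1 gives the converse. ∎

As an application, consider $N$ qubits in the ideal blockade regime [24], where interactions forbid more than one excitation. This is a different regime from the weakly coupled pair of Ref. [5]. Let qubit $j$ have unknown scale factor $\sigma_j$ and offset $\delta_j$. Sweeping the carrier frequency realizes Eq. (6), with

$$
\Omega_{\rm eff}^2=\Omega^2\sum_j\sigma_j^2,\qquad
\delta_{\rm eff}^2=\frac{\sum_j\sigma_j^2\delta_j^2}{\sum_j\sigma_j^2}.
$$

Whenever these satisfy the condition of Theorem 3, exactly one excitation is created with probability at least $1-\epsilon^2$. Neither $N$ nor the individual parameters need to be known. For identical qubits the excited component is the $W$ state, which is a Bell state when $N=2$.

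## Conclusions

For hyperbolic regions of amplitude and offset errors, Eq. (2) gives the exact trade-off among duration, power, bandwidth and inversion error. A single adiabatic pulse shape attains it at every duration, and no composite or numerically designed pulse does better. The same sweep gives optimal phase gates and optimally empties a level coupled to an arbitrary finite system.

These results assume static errors and unitary evolution. The exact optima for bounded or rectangular regions, for a fixed maximum sweep width, and for rotations about transverse axes remain open.

## Appendix

### Eigenvalue bound for Theorem 3

Suppose that $H_0+iBP$ has an eigenvalue $z=x+iy$ with $\ell=2y-B>c$. A normalized eigenvector $v$ satisfies $y=B|\langle0|v\rangle|^2$, so $\langle0|v\rangle\neq0$ and we may rescale $v$ to $(1,\psi)$. The eigenvalue equations are

$$
g=(z-D)\psi,\qquad iB+g^\dagger\psi=z.
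$$

Since $g\ne0$, we have $n=\|\psi\|^2>0$. Write $\langle\cdot\rangle$ for expectation values in $\psi/\sqrt n$, and set $m=\langle D\rangle$ and $S=\langle D^2\rangle-m^2\ge0$.

Then $g^\dagger\psi=n(z^*-m)$, and the second eigenvalue equation gives $n=(B-y)/y$ and $x=n(x-m)$. Hence

$$
1-n=\frac{\ell}{y}\in(0,1),\qquad m-x=\frac{m}{1-n},\qquad 4ny^2=B^2-\ell^2 .
$$

Define $r^2=m^2+(1-n)^2S$, so that $\langle(D-x)^2\rangle=r^2/(1-n)^2$. It follows that

$$
\Omega_{\rm eff}^2=4n\left\langle(D-x)^2+y^2\right\rangle=(B^2-\ell^2)\left(1+\frac{r^2}{\ell^2}\right). \tag{11}
$$

We next show that $r\le\delta_{\rm eff}$. First, $\langle D^2\rangle\ge r^2$. Second,

$$
\langle D(D-x)\rangle=S+\frac{m^2}{1-n}\ge\frac{r^2}{1-n},
$$

so the Cauchy–Schwarz inequality gives

$$
\langle D^2(D-x)^2\rangle\ge\frac{r^4}{(1-n)^2}=r^2\langle(D-x)^2\rangle .
$$

Combining these two bounds,

$$
\|Dg\|^2=n\left\langle D^2(D-x)^2+y^2D^2\right\rangle\ge r^2\|g\|^2 .
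$$

By hypothesis, $\delta_{\rm eff}=cu$ for some $u$ with $\Omega_{\rm eff}^2\ge(B^2-c^2)(1+u^2)$. But Eq. (11), with $r\le cu$ and $\ell>c$, gives $\Omega_{\rm eff}^2<(B^2-c^2)(1+u^2)$. This contradiction shows that every eigenvalue has $y\le(B+c)/2$. ∎
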